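\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the duality between $q$-multiplicities in tensor
products and Kostka-Foulkes polynomials of types $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecouvey attached $q$-analogues to the multiplicities in tensor products of
row or column modules of types $B,C,D$, and identified them with
Kostka-Foulkes polynomials of type $C$ or $D$. We give a short proof. Once the
coordinates are read from right to left, the $q$-multiplicity is a part of the
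sum defining the Kostka-Foulkes polynomial, and the other terms are zero. The
link with tensor products follows from Cauchy's determinant, without
Jacobi-Trudi identities, straightening laws or raising operators. The argument
also gives the exact range in which the duality holds.
\end{abstract}

\section{Introduction}

Let $\lambda$ and $\mu$ be partitions of the same integer with at most $m$
parts. The Kostka number indexed by $\lambda$ and $\mu$ has two meanings for
$gl_m$. It is the multiplicity of the weight $\mu$ in the irreducible module
$V(\lambda)$, and it is the multiplicity of $V(\lambda)$ in the tensor product
of the symmetric powers of degrees $\mu_1,\dots,\mu_m$. In type $A$, the
Kostka-Foulkes polynomial is therefore a $q$-analogue of both.

For the orthogonal and symplectic Lie algebras the two multiplicities differ.
Weight multiplicities have Lusztig's $q$-analogues $K_{\lambda,\mu}(q)$
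\cite{Lu}, again called Kostka-Foulkes polynomials. For two families of tensor
products of row modules, Lecouvey \cite{L1} defined $q$-multiplicities
$u_{\lambda,\mu}(q)$ and $U_{\lambda,\mu}(q)$, which Shimozono and Zabrocki
\cite{SZ} found independently in another form. The main theorem of \cite{L1}
is the duality
\begin{equation}
u_{\lambda,\mu}(q)=K^{D_m}_{\widehat\lambda+k\kappa,\widehat\mu+k\kappa}(q),
\qquad
U_{\lambda,\mu}(q)=K^{C_m}_{\widehat\lambda+k\kappa,\widehat\mu+k\kappa}(q).
\label{main}
\end{equation}
Here $\lambda$ and $\mu$ may have different sizes, $\kappa=(1,\dots,1)$,
$\widehat\lambda=(n-\lambda_m,\dots,n-\lambda_1)$ and
$\widehat\mu=(n-\mu_m,\dots,n-\mu_1)$ with $n=\max(\lambda_1,\mu_1)$, and $k$
is a nonnegative integer with $2k\geq|\mu|-|\lambda|$. Conjugating the
partitions gives a version for column modules.

The argument of \cite{L1} has two parts. The values at $q=1$ are identified
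with tensor product multiplicities by quoting the Jacobi-Trudi identities of
types $B,C,D$, rewriting them with raising and lowering operators, inverting
these operators and straightening the result. Then (\ref{main}) is derived
from four lemmas. Three of them carry the partition function, the permutations
and the summands through an involution of $\mathbb{Z}^m$. The remaining one
shows that Kostka-Foulkes polynomials stabilize under translation by $\kappa$.
The stable polynomials were studied further in \cite{L2}. Lecouvey and
Shimozono \cite{LS} gave a concise proof of the stabilization, and treated the
duality in all classical types by reduction to the contragredient duality of
type $A$. Gerber, Guilhot and Lecouvey \cite{GGL} extended the determinantal
method to prove the symplectic Howe duality. Kostka-Foulkes polynomials and
their parabolic versions have also been equated with one-dimensional sums, by
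means of crystals \cite{LS,LOS,CKL} or of Koornwinder polynomials \cite{GILL}.
We do not consider one-dimensional sums here.

In this paper we shorten both parts. For (\ref{main}), we write the
Kostka-Foulkes polynomial once, as
\[
\sum_{w\in W}\det(w)\,F_q(b-wa),
\]
where $F_q$ is the partition function defining the $q$-multiplicity and $a,b$
are explicit vectors. The permutations contribute the $q$-multiplicity, by its
very definition, and the other terms vanish. No preliminary lemma and no
intermediate family of stable polynomials is needed. The same lines give a
wider range for $k$, which turns out to be the best possible. For the values
at $q=1$, a single generating series replaces the whole operator formalism. It
covers the three types and the four tensor products of \cite{L1}, and we prove
it from Weyl's character formula and Cauchy's determinant.

Section 2 contains the definitions. Section 3 deals with the values at $q=1$.
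The duality is proved in Section 4, which depends only on Section 2. Section 5
is a complement showing that our bounds cannot be improved.

\bigskip

\noindent\textbf{Notation: }We write $\pi_m^+\subset\mathbb{Z}^m$ for the set
of partitions with at most $m$ nonzero parts, $\lambda'$ for the conjugate of
$\lambda$, $|\beta|$ for the sum of the coordinates of $\beta$, and
$[x^\beta]G$ for the coefficient of $x^\beta$ in $G$. We put
$\rho_m=(m,m-1,\dots,1)$.

\bigskip

\noindent\textbf{Note: }\textit{The ingredients have earlier sources.
Discarding terms according to the sum of their coordinates is Lecouvey's idea
\cite[Lemma 5.1.1]{L1}, also used in \cite[Proposition 5]{LS}. Our reversal of
coordinates is his involution up to sign, and the vector $a$ corresponds to
the shifted dot action used at $q=1$ in \cite[Section 4]{GGL}. Identity
(\ref{row}) is due to Weyl \cite{We} and Littlewood \cite{Li}, and its proof by
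Cauchy's determinant goes back to Weyl. The passage from rows to columns by the
involution $\omega$ comes from the theory of universal characters \cite{KT}.
Our contribution is the direct route through these ingredients, together with
the sharp bounds.}

\section{Background and definitions}

\subsection{Kostka-Foulkes polynomials for the root systems $C_m$ and $D_m$}

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of
$\mathbb{Z}^m$. The positive roots of $C_m$ are the
$\varepsilon_i-\varepsilon_j$ with $i<j$ and the $\varepsilon_i+\varepsilon_j$
with $i\leq j$. Their half sum is $\rho=\rho_m$, and the Weyl group $W$
consists of all signed permutations of the coordinates. For $D_m$ the roots
$2\varepsilon_i$ are omitted, $\rho=\rho_m-\kappa$, and $W$ consists of the
signed permutations with an even number of sign changes. In both cases $W$
contains the symmetric group $\mathcal{S}_m$. For dominant weights $\nu$ and
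$\tau$, the Kostka-Foulkes polynomial is
\begin{equation}
K_{\nu,\tau}(q)=\sum_{w\in W}\det(w)\,[x^{w(\nu+\rho)-(\tau+\rho)}]
\prod_{\alpha>0}\frac{1}{1-qx^\alpha}. \label{defK}
\end{equation}
By Kostant's formula, $K_{\nu,\tau}(1)$ is the multiplicity of the weight
$\tau$ in $V(\nu)$.

\subsection{The polynomials $u_{\lambda,\mu}(q)$ and $U_{\lambda,\mu}(q)$}

Following \cite[Section 4]{L1}, define $f_q$ and $F_q$ on $\mathbb{Z}^m$ by
\begin{equation}
\begin{aligned}
\sum_\beta f_q(\beta)x^\beta&=\prod_{i<j}\frac{1}{1-qx_i/x_j}\,
\prod_{i<j}\frac{1}{1-q/(x_ix_j)},\\
\sum_\beta F_q(\beta)x^\beta&=\prod_{i<j}\frac{1}{1-qx_i/x_j}\,
\prod_{i\leq j}\frac{1}{1-q/(x_ix_j)},
\end{aligned}
\label{defF}
\end{equation}
each factor being expanded in powers of $q$. No monomial of positive total
degree occurs, so
\begin{equation}
f_q(\beta)=F_q(\beta)=0\quad\text{if }|\beta|>0. \label{support}
\end{equation}
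For $\lambda,\mu\in\pi_m^+$, set
\begin{equation}
\begin{aligned}
u_{\lambda,\mu}(q)&=\sum_{\sigma\in\mathcal{S}_m}\det(\sigma)\,
f_q(\sigma(\lambda+\rho_m)-(\mu+\rho_m)),\\
U_{\lambda,\mu}(q)&=\sum_{\sigma\in\mathcal{S}_m}\det(\sigma)\,
F_q(\sigma(\lambda+\rho_m)-(\mu+\rho_m)).
\end{aligned}
\label{defU}
\end{equation}
The column versions are $v_{\lambda,\mu}(q)=u_{\lambda',\mu'}(q)$ and
$V_{\lambda,\mu}(q)=U_{\lambda',\mu'}(q)$, where $\lambda'$ and $\mu'$ are
written with $\max(\lambda_1,\mu_1,1)$ coordinates.

\section{Cauchy's determinant and multiplicities of representations}

\subsection{A generating series for the characters}

Let $\mathfrak{g}$ be of type $B_l$, $C_l$ or $D_l$, with $l\geq2$ in type
$D$. For $\lambda\in\pi_l^+$, let $\chi_\lambda$ be the character of the
irreducible $\mathfrak{g}$-module $V(\lambda)$. We make one exception: in type
$D$ with $\lambda_l>0$, it is the character of
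$V(\lambda)\oplus V(\lambda_1,\dots,\lambda_{l-1},-\lambda_l)$. In all cases, a
module with character $\sum c_\lambda\chi_\lambda$ contains $V(\lambda)$
exactly $c_\lambda$ times.

Define polynomials $\varphi_r(z)$ in $z=y+y^{-1}$ by $\varphi_0=1$ and, for
$r\geq1$, by the following table.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
 & B & C & D\\ \hline
\varphi_r(z) & \dfrac{y^{r+1/2}-y^{-r-1/2}}{y^{1/2}-y^{-1/2}} &
\dfrac{y^{r+1}-y^{-r-1}}{y-y^{-1}} & y^r+y^{-r}\\
g(x) & 1+x & 1 & 1-x^2
\end{array}
\]
Summing geometric series gives $\sum_r\varphi_r(z)x^r=g(x)/(1-xz+x^2)$. Put
$z_j=y_j+y_j^{-1}$ and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. Weyl's character
formula \cite[\S24.2]{FH} then reads, in the three types,
\[
\chi_\lambda(y_1,\dots,y_l)=
\det\big(\varphi_{\lambda_i+l-i}(z_j)\big)_{1\leq i,j\leq l}\big/\Delta(z).
\]
We write $s_\lambda(x)$ for the ordinary Schur function and set, in any number
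of variables,
\[
Z_D=\prod_{i<j}(1-x_ix_j)^{-1},\qquad Z_C=\prod_{i\leq j}(1-x_ix_j)^{-1}.
\]

\begin{lemma}
\label{lem_cauchy}In at most $l$ variables $x_i$, we have
\begin{equation}
\prod_i\Big(\sum_{r\geq0}\chi_{(r)}x_i^r\Big)
=Z_D\sum_{\lambda\in\pi_l^+}\chi_\lambda\,s_\lambda(x). \label{row}
\end{equation}
In any number of variables, and modulo terms of degree greater than $l$ in
$x$, we have
\begin{equation}
\prod_i\Big(\sum_{r=0}^{l}\chi_{(1^r)}x_i^r\Big)
\equiv Z_D\sum_{\lambda\in\pi_l^+}\chi_\lambda\,s_{\lambda'}(x). \label{col}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove (\ref{row}) in $l$ variables. Cauchy's determinant is
$\det\big((1-t_iz_j)^{-1}\big)=\Delta(t)\Delta(z)\prod_{i,j}(1-t_iz_j)^{-1}$.
Take $t_i=x_i/(1+x_i^2)$, so that
\[
1-t_iz_j=\frac{1-x_iz_j+x_i^2}{1+x_i^2},\qquad
t_i-t_j=\frac{(x_i-x_j)(1-x_ix_j)}{(1+x_i^2)(1+x_j^2)}.
\]
With $h(x)=g(x)/\prod_j(1-xz_j+x^2)$, this gives
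\[
\det\Big(\sum_r x_i^r\varphi_r(z_j)\Big)
=\det\Big(\frac{g(x_i)}{1-x_iz_j+x_i^2}\Big)
=\Delta(x)\Delta(z)\,Z_D^{-1}\prod_ih(x_i).
\]
By the Cauchy-Binet formula, the left side is
$\Delta(x)\Delta(z)\sum_\lambda\chi_\lambda s_\lambda(x)$. Hence
$\prod_ih(x_i)=Z_D\sum_\lambda\chi_\lambda s_\lambda(x)$. Keeping only one
nonzero variable shows that $h(x)=\sum_r\chi_{(r)}x^r$, and (\ref{row})
follows.

In degrees at most $l$, an identity between symmetric polynomials in $l$
variables is an identity between symmetric functions. We may thus apply the
ring involution $\omega$, which sends $s_\lambda$ to $s_{\lambda'}$ and the
power sum $p_r$ to $(-1)^{r-1}p_r$ \cite[I.2 and I.3]{Mac}. Taking logarithms
shows that it sends $\prod_ih(x_i)$ to $\prod_ih(-x_i)^{-1}$, and
\[
Z_D=\exp\sum_{r\geq1}\frac{p_r^2-p_{2r}}{2r}\qquad\text{to}\qquad
Z_C=\exp\sum_{r\geq1}\frac{p_r^2+p_{2r}}{2r}.
\]
With $e(x)=(1-x^2)/h(-x)$, we obtain
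$\prod_ie(x_i)\equiv Z_D\sum_\lambda\chi_\lambda s_{\lambda'}(x)$. Keeping one
variable gives $e(x)\equiv\sum_{r\leq l}\chi_{(1^r)}x^r$, and (\ref{col})
follows.
\end{proof}

\subsection{The multiplicities in $\mathfrak{h}(\mu)$, $\mathfrak{H}(\mu)$,
$\mathfrak{e}(\mu)$ and $\mathfrak{E}(\mu)$}

Write $V(r)$ and $V(1^r)$ for the $\mathfrak{g}$-modules indexed by a row and
by a column of $r$ boxes, and put
\[
\mathfrak{h}(\mu)=\bigotimes_iV(\mu_i),\qquad
\mathfrak{e}(\mu)=\bigotimes_iV(1^{\mu_i'}).
\]
The modules $\mathfrak{H}(\mu)$ and $\mathfrak{E}(\mu)$ are obtained by
replacing each factor $V(r)$ by $V(r)\oplus V(r-2)\oplus\cdots$, and each
factor $V(1^r)$ by $V(1^r)\oplus V(1^{r-2})\oplus\cdots$.

\begin{proposition}
\label{prop_mult}Let $\mathfrak{g}$ be as above.

\begin{enumerate}
\item If $\lambda,\mu\in\pi_m^+$ and $l\geq m$, then $V(\lambda)$ has
multiplicity $u_{\lambda,\mu}(1)$ in $\mathfrak{h}(\mu)$ and
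$U_{\lambda,\mu}(1)$ in $\mathfrak{H}(\mu)$.

\item If $\lambda,\mu\in\pi_l^+$ and $l\geq|\mu|$, then $V(\lambda)$ has
multiplicity $v_{\lambda,\mu}(1)$ in $\mathfrak{e}(\mu)$ and
$V_{\lambda,\mu}(1)$ in $\mathfrak{E}(\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inverting the variables in (\ref{defF}) gives
$f_1(\beta)=[x^{-\beta}]\,Z_D\prod_{i<j}(1-x_j/x_i)^{-1}$, and likewise for
$F_1$ with $Z_C$. These are power series in $x_1,x_2/x_1,\dots,x_m/x_{m-1}$.
By the definition of $s_\lambda$,
\[
\sum_{\sigma\in\mathcal{S}_m}\det(\sigma)x^{\sigma(\lambda+\rho_m)}
=s_\lambda(x)\,x^{\rho_m}\prod_{i<j}(1-x_j/x_i).
\]
So at $q=1$ the definition (\ref{defU}) becomes
\begin{equation}
u_{\lambda,\mu}(1)=[x^\mu]\,s_\lambda Z_D,\qquad
U_{\lambda,\mu}(1)=[x^\mu]\,s_\lambda Z_C. \label{atone}
\end{equation}
For $\mathfrak{h}(\mu)$ and $\mathfrak{e}(\mu)$, take the coefficient of
$x^\mu$ in (\ref{row}) and that of $x^{\mu'}$ in (\ref{col}). For
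$\mathfrak{H}(\mu)$ and $\mathfrak{E}(\mu)$, first multiply both identities by
$\prod_i(1-x_i^2)^{-1}=Z_C/Z_D$.

The exceptional convention for $\chi$ affects a tensor factor only in
assertion 2, for type $D$ and $\mu=(1^l)$. There is then a single factor, and
the extra summand $V(1,\dots,1,-1)$ does not change the multiplicity of
$V(\lambda)$.
\end{proof}

\section{The duality for rows and for columns}

\subsection{The duality for $\mathfrak{h}(\mu)$ and $\mathfrak{H}(\mu)$}

For $\lambda\in\pi_m^+$ and $N\geq\lambda_1$, put
$\lambda^{[N]}=(N-\lambda_m,\dots,N-\lambda_1)$. When $m=1$ we set
$\lambda_2=0$.

\begin{theorem}
\label{th_dual}Let $\lambda,\mu\in\pi_m^+$, let $d=(|\mu|-|\lambda|)/2$, and
let $N\geq\max(\lambda_1,\mu_1)$ be an integer. Then
\begin{align*}
\mathrm{(i)}:\ &U_{\lambda,\mu}(q)=K^{C_m}_{\lambda^{[N]},\mu^{[N]}}(q)
&&\text{if }N\geq\lambda_1+d,\\
\mathrm{(ii)}:\ &u_{\lambda,\mu}(q)=K^{D_m}_{\lambda^{[N]},\mu^{[N]}}(q)
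&&\text{if }2N\geq\lambda_1+\lambda_2+d.
\end{align*}
\end{theorem}

\begin{proof}
$\mathrm{(i)}:$ In (\ref{defK}), number the coordinates from right to left.
This changes neither the group $W$ nor determinants. The positive roots become
the $\varepsilon_j-\varepsilon_i$ with $i<j$ and the
$\varepsilon_i+\varepsilon_j$ with $i\leq j$, which are the negatives of the
exponents defining $F_q$. The vectors $\lambda^{[N]}+\rho$ and
$\mu^{[N]}+\rho$ become $a$ and $b$, where $a_i=N+i-\lambda_i$ and
$b_i=N+i-\mu_i$. Thus
\begin{equation}
K^{C_m}_{\lambda^{[N]},\mu^{[N]}}(q)=\sum_{w\in W}\det(w)\,F_q(b-wa).
\label{key}
\end{equation}
Both $a+\lambda+\rho_m$ and $b+\mu+\rho_m$ equal $(N+m+1)\kappa$. So
$b-wa=w(\lambda+\rho_m)-(\mu+\rho_m)$ for $w\in\mathcal{S}_m$, and these terms
add up to $U_{\lambda,\mu}(q)$. Any other $w$ changes the signs of the $a_i$
for $i$ in a nonempty set $S$, and then
\begin{equation}
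|b-wa|=2\Big(\sum_{i\in S}a_i-d\Big). \label{degree}
\end{equation}
This is positive, since $0\leq a_1<\dots<a_m$ and $a_1=N+1-\lambda_1>d$. The
term therefore vanishes by (\ref{support}).

$\mathrm{(ii)}:$ The same computation applies with $f_q$ in place of $F_q$,
and with all the $a_i$ and $b_i$ lowered by $1$. Now $S$ has at least two
elements, so $\sum_{i\in S}a_i\geq a_1+a_2=2N+1-\lambda_1-\lambda_2>d$.
\end{proof}

\begin{corollary}
\label{cor_row}\emph{(\cite[Theorem 5.1.5]{L1})} The equalities (\ref{main})
hold for all $\lambda,\mu\in\pi_m^+$ and all nonnegative integers
$k\geq(|\mu|-|\lambda|)/2$.
\end{corollary}

\begin{proof}
Take $N=\max(\lambda_1,\mu_1)+k$. Then $N\geq\lambda_1+d$ and
$N\geq\lambda_2$, so both bounds are satisfied.
\end{proof}

\begin{example}
Take $\lambda=(2,0)$ and $\mu=(2,2)$ in type $C_2$, so that $d=1$. For $N=3$
we have $a=(2,5)$ and $b=(2,3)$. Only $w=1$ contributes to (\ref{key}), and
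\[
K^{C_2}_{(3,1),(1,1)}(q)=U_{\lambda,\mu}(q)=F_q(0,-2)=q+q^2+q^3.
\]
For $N=2$, which is below the bound, $a=(1,4)$ and $b=(1,2)$. Changing the
sign of $a_1$ adds the term $-F_q(2,-2)=-q^2$, and
$K^{C_2}_{(2,0),(0,0)}(q)=q+q^3$.
\end{example}

\noindent\textbf{Remarks}

\noindent$\mathrm{(i)}:$ The condition $k\geq0$ is implicit in \cite{L1}. It
says exactly that the two indices in (\ref{main}) are partitions, and it is
automatic when $|\mu|\geq|\lambda|$.

\noindent$\mathrm{(ii)}:$ In type $D$, the theorem and its proof remain valid
for $N\in\frac12+\mathbb{Z}$. The indices $\lambda^{[N]}$ and $\mu^{[N]}$ are
then spin weights.

\noindent$\mathrm{(iii)}:$ As in \cite{L1}, the positivity of Kostka-Foulkes
polynomials \cite{Lu} now shows that $u_{\lambda,\mu}(q)$ and
$U_{\lambda,\mu}(q)$ lie in $\mathbb{N}[q]$.

\subsection{The duality for $\mathfrak{e}(\mu)$ and $\mathfrak{E}(\mu)$}

Given two partitions $\lambda$ and $\mu$, put $m=\max(\lambda_1,\mu_1,1)$ and
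$n=\max(\lambda_1',\mu_1')$. Let
$\widetilde\lambda=(n-\lambda_m',\dots,n-\lambda_1')$ and
$\widetilde\mu=(n-\mu_m',\dots,n-\mu_1')$.

\begin{corollary}
\emph{(\cite[Theorem 5.2.1]{L1})} For every nonnegative integer
$k\geq(|\mu|-|\lambda|)/2$,
\[
v_{\lambda,\mu}(q)=K^{D_m}_{\widetilde\lambda+k\kappa,\widetilde\mu+k\kappa}(q),
\qquad
V_{\lambda,\mu}(q)=K^{C_m}_{\widetilde\lambda+k\kappa,\widetilde\mu+k\kappa}(q).
\]
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor_row} to $\lambda'$ and $\mu'$.
\end{proof}

\section{The exact range of the duality}

We keep the notation of Theorem \ref{th_dual} and of its proof. In type $D$ we
assume $m\geq2$ and allow $N\in\frac12\mathbb{Z}$.

\subsection{The first correction term}

Put $\theta=2\varepsilon_1$ and $N_0=\lambda_1+d-1$ in type $C$. Put
$\theta=\varepsilon_1+\varepsilon_2$ and $N_0=(\lambda_1+\lambda_2+d-1)/2$ in
type $D$. When $d$ is an integer, $N_0$ is the largest value of $N$ that fails
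the bound of Theorem \ref{th_dual}.

\begin{lemma}
\label{lem_corr}Suppose that $d\in\mathbb{N}$ and
$N=N_0\geq\max(\lambda_1,\mu_1)$. Then
\[
K^{C_m}_{\lambda^{[N]},\mu^{[N]}}(q)
=U_{\lambda,\mu}(q)-U_{\lambda+d\theta,\mu}(q)
\]
in type $C$, and the same formula holds with $u$ in type $D$.
\end{lemma}

\begin{proof}
We have $a_1=d$ in type $C$ and $a_1+a_2=d$ in type $D$. So the only nonempty
$S$ for which (\ref{degree}) is not positive is $\{1\}$, respectively
$\{1,2\}$. The corresponding elements of $W$ are the $\sigma s_\theta$, where
$\sigma\in\mathcal{S}_m$ and $s_\theta$ is the reflection in $\theta$. Since
$s_\theta a=a-d\theta$, we get
$b-\sigma s_\theta a=\sigma(\lambda+d\theta+\rho_m)-(\mu+\rho_m)$. The formula
follows from (\ref{key}) and $\det(s_\theta)=-1$.
\end{proof}

\subsection{Necessity of the bounds}

\begin{proposition}
Let $N\geq\max(\lambda_1,\mu_1)$. If $U_{\lambda,\mu}(1)\neq0$, the equality
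$\mathrm{(i)}$ of Theorem \ref{th_dual} holds if and only if
$N\geq\lambda_1+d$. If $u_{\lambda,\mu}(1)\neq0$, the equality $\mathrm{(ii)}$
holds if and only if $2N\geq\lambda_1+\lambda_2+d$.
\end{proposition}

\begin{proof}
By (\ref{atone}), $d\in\mathbb{N}$ and $\mu$ is the sum of an exponent of
$s_\lambda$ and of $d$ roots $\varepsilon_i+\varepsilon_j$. In the dominance
order, this exponent is at most $\lambda$ and each of these roots is at most
$\theta$. So $\mu\leq\lambda+d\theta$, and the Kostka number
$[x^\mu]s_{\lambda+d\theta}$ is positive. By (\ref{atone}) again, it is the
value at $q=1$ of the term subtracted in Lemma \ref{lem_corr}.

Suppose that $N\leq N_0$. The lemma shows that
$K_{\lambda^{[N_0]},\mu^{[N_0]}}(1)$ is smaller than $U_{\lambda,\mu}(1)$,
respectively $u_{\lambda,\mu}(1)$. It remains to see that the weight
multiplicity $K_{\lambda^{[N]},\mu^{[N]}}(1)$ is a nondecreasing function of
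$N$. The module $V(\nu)$ is the quotient of the enveloping algebra of
$\mathfrak{n}^-$ by the left ideal generated by the powers
$Y_i^{\langle\nu,\alpha_i^\vee\rangle+1}$ of the negative simple root vectors
\cite[\S21.4]{Hu}. For $\nu=\lambda^{[N]}$ this ideal decreases as $N$ grows,
while $\lambda^{[N]}-\mu^{[N]}$ stays fixed. This proves the claim.
\end{proof}

\end{document}
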